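\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\supp}{supp}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\begin{document}

\title{Finite continuations of reflections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franzsen, Howlett and M\"uhlherr determined, from the Coxeter graph, the
intersection of the maximal finite subgroups that contain a given
reflection of a finitely generated Coxeter group. We give a short proof
of their theorem in its full form. One observation about longest elements
reduces their analysis of all finite Coxeter groups to rank three, and a
gluing lemma replaces their calculations of root orbits by the symmetry
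of signed permutations.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry group of the cube has Coxeter generating sets of types $C_3$
and $A_1+A_3$. The central inversion is a reflection for the second but
not for the first. It is therefore useful to have a test, phrased in terms
of the abstract group, which guarantees that an involution is a reflection
for every Coxeter generating set. Franzsen, Howlett and M\"uhlherr
\cite{FHM} found such a test in the \emph{finite continuation} $\FC(w)$ of
an element $w$ of finite order. This is the intersection of the maximal
finite subgroups containing~$w$. Our purpose is to give a simpler proof of
their result.

\smallskip
\noindent{\bf Main Result} (\cite{FHM}){\bf .}
{\it The following hold in every Coxeter system $(W,R)$ of finite rank.
\begin{itemize}
\item[a)] The finite continuations of the elements of $R$ are given by the
rules of Theorem~\ref{main}.
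\item[b)] Every involution $w$ with $\FC(w)=\langle w\rangle$ is conjugate
to an element of~$R$.
\end{itemize}}
\smallskip

Part b) is Proposition~\ref{crit}; nearly all the work lies in Part a).
The result is the first step in reducing the isomorphism problem for
Coxeter groups to the Twist Conjecture, which Fioravanti \cite{F} has
recently proved. Together with a theorem of Caprace and M\"uhlherr
\cite{CM} it also gives the following rigidity statement.

\begin{thm}[\cite{FHM}]\label{rigid}
Let $(W,R)$ be an irreducible Coxeter system of finite rank, with $W$
infinite, in which every product of two elements of $R$ has finite order.
Then
\begin{itemize}
\item[a)] $\FC(r)=\langle r\rangle$ for all $r\in R$;
\item[b)] every Coxeter generating set of $W$ is conjugate to $R$;
\item[c)] every automorphism of $W$ is the product of an inner
automorphism and a graph automorphism.
\end{itemize}
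\end{thm}

The proof of Part a) of the Main Result in \cite{FHM} has three stages. It
decomposes the reflection representation of each finite irreducible
Coxeter group under the stabilizer of a root. It follows the resulting
exceptions through the graph by inner product estimates and the theory of
reflection subgroups. Finally, for each of three exceptional
configurations, it computes inductively how certain roots move under
elementary conjugations.

We replace the first stage by Lemma~\ref{key}, which confines the local
analysis to three vertices. In the second we keep track only of the
\emph{support} of the finite continuation, so that the estimates become
the remark that certain graphs are not spherical. The third is replaced by
Lemma~\ref{glue}, which lets us check one maximal spherical set at a time.
The configurations of types $C$ and $D$ are treated together throughout.

No result of \cite{FHM} is assumed, but several ideas come from there:
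Lemma~\ref{basic} (compare \cite[Proposition 25]{FHM}), the plan of moving
along odd edges from a visible finite continuation, and the exceptional
roots themselves. The closest other work known to us is that of Nuida
\cite{N}. He determines the finite components of the group generated by
the reflections commuting with a given one, and proves that the groups of
Theorem~\ref{rigid} determine their reflections even in infinite rank.
M\"uhlherr and Nuida \cite{MN} introduce an analogue of the finite
continuation for infinite rank; we have not compared their proofs with
ours.

\section{Statement of the Main Result}

Let $W$ be a Coxeter group with generators $r_a$, indexed by a finite set
$\Pi$, and let $m_{ab}$ be the order of $r_ar_b$. Two vertices $a,b$ of the
Coxeter graph are \emph{adjacent} if $3\le m_{ab}\le\infty$. Connectedness
and components of subsets of $\Pi$ refer to this graph. We write
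$I\perp K$ if $m_{ab}=2$ for all $a\in I$ and $b\in K$, omitting braces
around single vertices. The subgroups $W_I=\langle r_a\mid a\in I\rangle$
are called \emph{visible}, and their conjugates \emph{parabolic}. The set
$I$ is \emph{spherical} if $W_I$ is finite.

The \emph{odd graph} consists of $\Pi$ and the edges with finite odd
label. We fix a component $M$ of the odd graph and put
\[
E=\{\,e\in\Pi\mid m_{ce}<\infty\text{ for some }c\in M\,\}.
\]
Thus $E$ contains every spherical set that meets $M$. Let $\widetilde M$ be
the component of $E$ containing $M$, and let $Z$ be the union of the
spherical components of~$E$.

\begin{defn}\label{c3}
A vertex $b\notin M$ is a \emph{$C_3$-neighbour} of $M$ if it is adjacent
to some vertex of $E$ and, for each $c\in E$ adjacent to $b$, we have
$m_{bc}=4$ and there is an $a\in M$ such that
\begin{enumerate}
\item $m_{ab}=2$, $m_{ac}=3$, and $m_{cd}=\infty$ for all
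$d\in M\setminus\{a,c\}$;
\item $e\perp\{a,b,c\}$ whenever $e\notin M\cup\{b\}$ and $m_{ce}<\infty$.
\end{enumerate}
\end{defn}

Consider a sequence $(b,c_2,\dots,c_k)$ of distinct vertices, $k\ge2$, with
$m_{c_ic_{i+1}}=3$ for $2\le i<k$. It is a \emph{$C$-chain} if the only
other edge between its terms is $\{b,c_2\}$, labelled~4. It is a
\emph{$D$-chain} if the only other edge is $\{b,c_3\}$, labelled~3, or if
$k=2$ and there is no edge. These are the graphs $C_k$ and $D_k$, where
$D_2=A_1+A_1$ and $D_3=A_3$.

\begin{defn}\label{focus}
Let $a\in M$ and $b\in\Pi\setminus\{a\}$. The pair $(a,b)$ is a
\emph{focus} of $M$ if $b\notin M$ and the conditions below hold with
$X=C$. The set $\{a,b\}$ is a \emph{half focus} of $M$ if $b\in M$ and they
hold with $X=D$.
\begin{itemize}
\item[(F1)] The odd graph on $M\setminus\{b\}$ is a tree. If
$a=c_2,\dots,c_k=c$ is the path in this tree from $a$ to any vertex $c$,
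then $(b,c_2,\dots,c_k)$ is an $X$-chain. We write $P_c$ for its set of
terms, and put $P_b=\{a,b\}$ if $b\in M$.
\item[(F2)] If $c,d\in M$ and $m_{cd}<\infty$, then $c\in P_d$ or
$d\in P_c$.
\item[(F3)] If $c\in M$, $e\notin M\cup\{b\}$ and $m_{ce}<\infty$, then
$e\perp P_c$.
\item[(F4)] $M\cup\{b\}$ is not a spherical component of $E$.
\end{itemize}
\end{defn}

These are Definitions 4--6 of \cite{FHM}, with the last two merged. For a
focus, (F1) is conditions (1) and (2) there, and (F2)--(F4) are (3)--(5).
For a half focus, (F1) is (2), (3) and the first half of (1); (F2) is (4);
(F3) is (5) and the second half of (1); and (F4) is (6).

\begin{thm}[{\cite[Theorem 7]{FHM}}]\label{main}
The group $\FC(r_a)$ is visible for some $a\in M$. Moreover, the following
hold.

\smallskip\noindent{\rm Case A:}
If $\widetilde M$ is spherical, then $\FC(r_c)=W_Z$ for all $c\in M$.

\smallskip\noindent{\rm Case B:}
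Assume that $\widetilde M$ is not spherical and that $M$ has neither a focus
nor a half focus. Let $J'$ consist of $Z$ and the $C_3$-neighbours of $M$,
and let $c\in M$. If $c$ is adjacent to a $C_3$-neighbour, then $\FC(r_c)$
is not visible. Otherwise $\FC(r_c)=W_{J'\cup\{c\}}$.

\smallskip\noindent{\rm Case C:}
If $(a,b)$ is a focus, then $\FC(r_a)=W_{Z\cup\{a,b\}}$, and no other
$c\in M$ has $\FC(r_c)$ visible.

\smallskip\noindent{\rm Case D:}
If $\{a,b\}$ is a half focus, then $\FC(r_a)=\FC(r_b)=W_{Z\cup\{a,b\}}$, and
no other $c\in M$ has $\FC(r_c)$ visible.
\end{thm}

\section{Roots and finite subgroups}

Let $V$ be the real vector space with basis $\Pi$ and bilinear form
$a\cdot b=-\cos(\pi/m_{ab})$, with $r_a$ acting as
$v\mapsto v-2(a\cdot v)a$. Let $\Phi=W\Pi$ be the set of roots. The nonzero
coordinates of a root $\beta$ are all positive or all negative, and
$\supp\beta\subseteq\Pi$ is the set of their positions. We write $r_\beta$
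for the reflection in $\beta$, $V_I$ for the span of $I\subseteq\Pi$, and
$\Phi_I=\Phi\cap V_I$. A superscript $+$ selects the positive roots. We use
the following standard facts; see \cite{B,Hu} unless another source is
given.

\begin{itemize}
\item[(R1)] An element $w$ makes exactly $\ell(w)$ positive roots
negative. For $a\in\Pi$, we have $\ell(wr_a)<\ell(w)$ if and only if $wa$ is
negative. The unique shortest element of a coset $wW_I$ is the one that
keeps $\Phi_I^+$ positive.
\item[(R2)] $\Phi_I=W_II=\{\beta\in\Phi\mid r_\beta\in W_I\}$, and $W_I$
changes no coordinate outside~$I$. The set $\Phi_I$ is finite if and only
if $I$ is spherical. In that case the longest element $w_I$ of $W_I$ is an
involution (for $I\ne\emptyset$) and $w_II=-I$.
\item[(R3)] Two vertices of $I$ are in the same $W_I$-orbit if and only if
they are joined by a path of odd edges in $I$.
\item[(R4)] Every finite subgroup lies in a finite parabolic subgroup
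(Tits; \cite[V, \S4, Exercise 2d]{B}). The intersection of two parabolic
subgroups is parabolic (see \cite{Q}).
\item[(R5)] A connected spherical graph is a tree. At most one of its
labels exceeds 3, and none does if some vertex has three neighbours. Those
of rank three are $A_3$, $C_3$ and $H_3$. In types $A_1$, $I_2(2m)$, $C_3$
and $H_3$ the element $w_I$ acts on $V_I$ as $-1$; in type $A_3$ the map
$-w_I$ exchanges the two end vertices. Type $H_3$ has 15 reflections, all
conjugate.
\end{itemize}

By (R4), finite subgroups have bounded order, the maximal ones are
conjugate to groups $W_L$ with $L$ maximal spherical, and every $\FC(w)$ is
a finite parabolic subgroup. By (R2), a parabolic subgroup containing
$r_c$, where $c\in\Pi$, can be written as
\begin{equation}\label{position}
w^{-1}W_Lw\quad\text{with }wc\in L.
\end{equation}

For a chain $(b,c_2,\dots,c_k)$ we use the usual orthonormal coordinates
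\[
c_i=\frac{\eps_i-\eps_{i-1}}{\sqrt2},\qquad
b=\eps_1\ \text{(type $C$)},\qquad
b=\frac{\eps_2+\eps_1}{\sqrt2}\ \text{(type $D$)}.
\]
The group of the chain acts by signed permutations. Changing one sign in a
root $\gamma=(\pm\eps_i\pm\eps_j)/\sqrt2$ gives a root $\gamma^*$, defined
up to sign, and \emph{signed permutations commute with
$\gamma\mapsto\pm\gamma^*$}. Explicitly,
\begin{equation}\label{star}
\begin{aligned}
c_i^*&=c_i+2(c_{i-1}+\dots+c_2)+\sqrt2\,b&&\text{(type $C$)},\\
c_i^*&=c_i+2(c_{i-1}+\dots+c_3)+c_2+b&&\text{(type $D$, $i\ge3$)},
\end{aligned}
\end{equation}
while $c_2^*=b$ and $b^*=c_2$ in type $D$. These roots do not change when
the chain is extended.

The next lemma is known. Part (1) is \cite[Lemma 11]{FH}, and Part (2) is a
special case of a theorem of Howlett \cite{H} and Deodhar \cite{D}. We
include a proof, since one observation gives both.

\begin{lem}\label{known}
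\textup{(1)} If $L$ is maximal spherical, then $W_L$ is a maximal finite
subgroup.

\textup{(2)} If $c$ and $wc$ lie in $\Pi$, then there are vertices
$c=c_0,\dots,c_n=wc$, spherical sets $I_i\supseteq\{c_{i-1},c_i\}$ and
elements $u_i\in W_{I_i}$ with $u_ic_{i-1}=c_i$ and $w=u_n\cdots u_1$.
\end{lem}

\begin{proof}
Suppose that $I$ is spherical, that $wV_I\subseteq V_K$, and that for some
$e\in\Pi$ the root $we$ is negative and not in $V_K$. Then $e\notin I$. The
image under $w$ of any root in $\Phi^+_{I\cup\{e\}}\setminus\Phi_I$ has a
negative coordinate outside $K$, and so is negative. By (R1) and (R2),
$I\cup\{e\}$ is spherical.

(1) Let $W_L\le w^{-1}W_Kw$ with $K$ spherical, and take $w$ shortest in
$W_Kw$. Then $wV_L\subseteq V_K$, and $w^{-1}$ preserves signs on $\Phi_K$.
If $w\ne1$, some $e\in\Pi$ has $we$ negative, necessarily outside $V_K$, and
the observation contradicts the maximality of $L$. So $w=1$ and $L=K$. Now
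use (R4).

(2) If $w\ne1$, choose $e\in\Pi$ with $we$ negative, and apply the
observation with $I=\{c\}$ and $K=\{wc\}$. It shows that $I_1=\{c,e\}$ is
spherical and that $wr_c$ makes all of $\Phi_{I_1}^+$ negative. Hence
$w'=wr_cw_{I_1}$ is the shortest element of $wW_{I_1}$, which $w$ is not.
Now $w=w'u_1$, where $u_1=w_{I_1}r_c$ sends $c$ into $I_1$. Apply induction
on length to~$w'$.
\end{proof}

\begin{prop}\label{crit}
An involution $w$ with $\FC(w)=\langle w\rangle$ is a reflection with
respect to every Coxeter generating set of $W$.
\end{prop}

\begin{proof}
The hypothesis concerns only the abstract group, so it suffices to treat
the given generating set. Every involution $w$ negates some root $\beta$
(compare \cite{R}). Indeed, take $a\in\Pi$ with $wa$ negative. If
$wa\ne-a$, then $r_awa$ is negative, so $r_awr_a$ is shorter than $w$ and we
may use induction. If now $gwg^{-1}\in W_L$, then
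$2g\beta=(1-gwg^{-1})g\beta\in V_L$, so $gr_\beta g^{-1}\in W_L$. Thus every
parabolic subgroup containing $w$ contains $r_\beta$. Hence
$r_\beta\in\FC(w)$, and $w=r_\beta$.
\end{proof}

\section{The finite continuation of a simple reflection}

For $c\in M$ put
\[
F_c=\FC(r_c),\qquad
\Psi_c=\{\beta\in\Phi\mid r_\beta\in F_c\},\qquad
S_c=\bigcup_{\beta\in\Psi_c}\supp\beta .
\]
If $F_c=W_J$, then $\Psi_c=\Phi_J$ and $S_c=J$.

\begin{lem}\label{basic}
Let $c\in M$, $w\in W$ and $e\in\Pi$.
\begin{enumerate}
\item There is an $a\in M$ for which $F_a$ is visible.
\item If $wc\in\Pi$, then $F_{wc}=wF_cw^{-1}$. If $wc\in\Psi_c$, then
$w\Psi_c=\Psi_c$. In particular, if $F_c=W_J$, then $F_d=W_J$ for all
$d\in J\cap M$.
\item If $m_{ce}<\infty$, then $S_c\cup\{e\}$ is spherical.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\FC(r_{wc})=wF_cw^{-1}$. Writing $F_c$ in the form
\eqref{position} gives (1). If $wc\in\Psi_c$, every maximal finite subgroup
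containing $r_c$ contains $r_{wc}$. So $wF_cw^{-1}\le F_c$, and equality
holds by finiteness. This gives (2). For (3), take a maximal spherical set
$L\supseteq\{c,e\}$. Then $F_c\le W_L$ by Lemma~\ref{known}(1), so
$S_c\subseteq L$.
\end{proof}

The following lemma is our main tool. Its proof adapts the familiar
argument that a nonzero dominant vector in an irreducible finite root
system has full support.

\begin{lem}\label{key}
Let $c\in M$, and let $I$ be a connected spherical set with
$I\nsubseteq S_c$ and $w_Ic\in\Psi_c$. If $\beta\in\Psi_c$ has support
disjoint from $I$, then $I\perp\supp\beta$.
\end{lem}

\begin{proof}
We may take $\beta$ positive. The root $\delta=w_I\beta$ agrees with $\beta$
outside $I$, so it is positive and $\supp\beta\subseteq\supp\delta$. It lies
in $\Psi_c$ by Lemma~\ref{basic}(2), so some vertex of $I$ is outside
$\supp\delta$. For every $i\in I$ we have
$\delta\cdot i=\beta\cdot w_Ii\ge0$, because $w_Ii\in-I$. If
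$i\notin\supp\delta$, this forces $i\perp\supp\delta$, and then the
neighbours of $i$ are also outside $\supp\delta$. Since $I$ is connected,
$I\perp\supp\delta$.
\end{proof}

Taking $I=\{e\}$, we obtain for $c\in M$ and $e\in\Pi$:
\begin{equation}\label{commute}
\text{if $e\notin S_c$ and $m_{ce}=2$, then $e\perp S_c$.}
\end{equation}

\begin{prop}\label{local}
Let $a\in M$ with $F_a=W_J$, and let $e\in\Pi\setminus J$ with
$m_{ae}<\infty$. The component $K$ of $J\cup\{e\}$ containing $e$ is one of
the following:
\begin{enumerate}
\item[(0)] $\{e\}$;
\item[(1)] $\{a,e\}$;
\item[(2)] a $C$-chain $(b,e,a)$;
\item[(3)] a $C$-chain $(b,a,e)$;
\item[(4)] a $D$-chain $(b,a,e)$.
\end{enumerate}
In \textup{(1)--(3)} we have $J\cap M=\{a\}$, and in \textup{(4)} we have
$J\cap M=\{a,b\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}, $J\cup\{e\}$ is spherical and $F_c=W_J$ for all
$c\in J\cap M$. Suppose that $m_{ce}$ is even for such a $c$. Put $I=\{e\}$
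if $m_{ce}=2$, and $I=\{c,e\}$ otherwise. Then $w_Ic=\pm c$, and
Lemma~\ref{key}, applied to each $\beta\in J\setminus I$, gives $K=I$. This
proves that (0) or (1) holds when $m_{ae}$ is even. It also shows that
\begin{equation}\label{odd}
\text{if $a\in K$, then $m_{ce}$ is odd for all
$c\in(J\cap M)\setminus\{a\}$.}
\end{equation}
The assertions about $J\cap M$ follow from this.

It remains to consider $m_{ae}$ odd and $|K|\ge3$. Choose a connected subset
$I=\{a,e,b\}$ of $K$ of size three. As $a$ and $e$ are adjacent, (R5) shows
that $-w_Ia\in\{a,b\}$. So Lemma~\ref{key} again gives $K=I$. In type $C_3$
we have (2) or (3). In types $A_3$ and $H_3$ we have $b\in M$, so $m_{be}$ is
odd by \eqref{odd}, and $m_{ab}=2$. Type $A_3$ is then (4).

In type $H_3$, the only reflections in $W_I\cap W_J$ are $r_a$ and $r_b$.
By Lemma~\ref{basic}(2), an element of $W_I$ conjugating one of them into
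$\{r_a,r_b\}$ preserves this pair. The conjugates of the pair would
therefore partition the 15 reflections of $W_I$, which is impossible.
\end{proof}

Alternatives (1) and (2) lead to the hypothesis of the next proposition,
and alternatives (3) and (4) to that of the one after it.

\begin{prop}\label{single}
Let $a\in M$ and $F_a=W_{B\cup\{a\}}$, where $a\perp B$ and
$B\cap M=\emptyset$. Then each element of $B$ lies in $Z$ or is a
$C_3$-neighbour of $M$. Moreover, $F_c=W_{B\cup\{c\}}$ for every $c\in M$
with $c\perp B$.
\end{prop}

\begin{proof}
Call $p\in M$ \emph{plain} if $p\perp B$ and $F_p=W_{B\cup\{p\}}$. Thus $a$
is plain. At a plain vertex $p$, only alternatives (0)--(2) of
Proposition~\ref{local} can occur. In particular,
\begin{equation}\label{plain}
\text{if $p$ is plain, $e\notin B$ and $m_{pe}$ is even, then $e\perp B$.}
\end{equation}

Let $c$ be joined to a plain vertex $p$ by an odd edge. In alternative (1),
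an element of $W_{\{p,c\}}$ sending $p$ to $c$ fixes $B$, so $c$ is plain. In
alternative (2), some $C$-chain $(b,c,p)$ is a component of $B\cup\{p,c\}$,
and we call $c$ a \emph{tip}. The element $r_pr_c$ then sends $p$ to $c$,
sends $b$ to $b+\sqrt2c+\sqrt2p$, and fixes the rest of $B$. Hence
$S_c=B\cup\{p,c\}$. By Lemma~\ref{basic}(3) and (R5), every $e\notin S_c$
has $m_{ce}\in\{2,\infty\}$. So \eqref{commute} gives
\begin{equation}\label{tip}
\text{if $c$ is a tip, $e\notin S_c$ and $m_{ce}<\infty$, then
$e\perp B\cup\{p,c\}$.}
\end{equation}
In particular, $p$ is the only neighbour of $c$ in the odd graph. It
follows that every vertex of $M$ is plain or a tip. The plain vertices are
thus exactly those orthogonal to $B$, which proves the last assertion.

Next, $m_{cd}=\infty$ for a tip $c$ as above and all
$d\in M\setminus\{p,c\}$. Otherwise \eqref{tip} would show that $m_{cd}=2$
and that $d$ is plain, and then \eqref{plain} would give $c\perp B$.

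By \eqref{plain} and \eqref{tip}, every vertex of $E\setminus(M\cup B)$ is
orthogonal to $B$. So the only edges from $B$ to $E\setminus B$ are the
edges $\{b,c\}$ at the tips. A component of $B$ that meets no such edge is a
spherical component of $E$. Any other component is a single vertex $b$. For
each tip $c$ adjacent to $b$, condition (1) of Definition~\ref{c3} holds
with $p$ in the role of $a$, by the previous paragraph. Condition (2)
follows from \eqref{tip} and the fact that $\{b,c,p\}$ is a component of
$S_c$.
\end{proof}

\begin{prop}\label{double}
Let $a\in M$ and $F_a=W_J$, where $J=B\cup\{a,b\}$, $\{a,b\}\perp B$ and
$B\cap M=\emptyset$. Assume that $(b,a)$ is an $X$-chain, where $X=C$ if
$b\notin M$ and $X=D$ if $b\in M$. Then \textup{(F1)--(F3)} hold, and
$B\subseteq Z$.
\end{prop}

\begin{proof}
Let $a=c_2,\dots,c_k=c$ be a path of odd edges in $M\setminus\{b\}$ without
repeated vertices, and put $P=\{b,c_2,\dots,c_k\}$. We prove the following
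by induction on $k$.
\begin{enumerate}
\item[(i)] $(b,c_2,\dots,c_k)$ is an $X$-chain, and $P\perp B$.
\item[(ii)] If $e\notin P\cup B$ and $m_{ce}<\infty$, then $e\perp B$, and
either $e\perp P$ or $(b,c_2,\dots,c_k,e)$ is an $X$-chain.
\end{enumerate}
For $k=2$, (i) is the hypothesis. So is the exclusion of alternatives (1)
and (2) from Proposition~\ref{local}, and the remaining alternatives give
(ii).

Let $k\ge3$. Then (i) follows from (i) and (ii) for $k-1$. Choose
$u\in W_P$ with $ua=c$. The set $\Psi_c=u\Phi_J$ lies in $V_{P\cup B}$ and
contains both $B$ and $ua^*=\pm c^*$. Hence $S_c=P\cup B$ by \eqref{star}.
If $m_{ce}=2$, then (ii) follows from \eqref{commute}. If
$3\le m_{ce}<\infty$, then $P\cup B\cup\{e\}$ is spherical by
Lemma~\ref{basic}(3). Its connected subset $P\cup\{e\}$ has an edge
$\{a,b\}$ labelled 4, or a vertex $c_3$ with three neighbours. By (R5),
every edge at $e$ in $P\cup B\cup\{e\}$ is labelled 3, and $c$ is the only
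neighbour of $e$ in $P$. So $e$ extends the chain and lies in $M$. It has no
neighbour in $B$, since such a neighbour would lie in $M$. This completes
the induction.

If $X=D$, then $F_b=W_J$, so the case $k=2$ also applies with $a$ and $b$
exchanged. It gives $m_{ae}=m_{be}$ for all $e\ne a,b$. Consequently, for
either value of $X$, the odd graph on $M\setminus\{b\}$ is connected, and
each vertex of $E$ has finite label with some vertex of $M\setminus\{b\}$.

This odd graph has no cycle, since a shortest path from $a$ to a cycle,
continued around it, would violate (i). So (F1) holds. Statements (i) and
(ii) now give (F3) and $B\perp E\setminus B$, whence $B\subseteq Z$.

Finally, suppose that $c,d\in M$ violate (F2). Then $c,d\ne b$, and
$d\perp P_c$ by (ii). Let $c'$ be the first vertex outside $P_d$ on the path
from $a$ to $c$. Since $m_{dc'}=2$, statement (ii) for $d$ gives
$c'\perp P_d$. But the predecessor of $c'$ lies in $P_d$, a contradiction.
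\end{proof}

We turn to the converse statements. They rest on the following gluing
lemma.

\begin{lem}\label{glue}
Let $\Delta_c$, for $c\in M$, be sets of roots. Assume that for every
maximal spherical set $L$ and every $c\in L\cap M$ we have
\[
\Delta_c\subseteq\Phi_L,\qquad\text{and}\qquad
u\Delta_c=\Delta_{uc}\ \text{ whenever $u\in W_L$ and $uc\in L$.}
\]
Then $\Delta_c\subseteq\Psi_c$ for all $c\in M$.
\end{lem}

\begin{proof}
Write a maximal finite subgroup containing $r_c$ as $w^{-1}W_Lw$, with $L$
maximal spherical and $wc\in L$. Factorize $w$ as in Lemma~\ref{known}(2),
enlarging each $I_i$ to a maximal spherical set. The hypothesis gives
$w\Delta_c=\Delta_{wc}\subseteq\Phi_L$. So $r_\beta\in w^{-1}W_Lw$ for all
$\beta\in\Delta_c$.
\end{proof}

\begin{lem}\label{shape}
Let $L\subseteq\Pi$ meet $M$ and have no infinite labels.
\begin{enumerate}
\item If $b$ is a $C_3$-neighbour, then either $b\perp L\setminus\{b\}$, or
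there is a $C$-chain $(b,c,a)$ as in Definition~\ref{c3} whose set of terms
$P$ satisfies $L\cap M\subseteq P$ and $P\perp L\setminus P$.
\item Given a focus or half focus, some $P=P_c$ satisfies
$L\cap M\subseteq P$ and $P\perp L\setminus P$.
\end{enumerate}
In the second situation, $\widetilde M$ is not spherical.
\end{lem}

\begin{proof}
We have $L\subseteq E$. For (1), apply Definition~\ref{c3} to a vertex
$c\in L$ adjacent to $b$, if there is one. For (2), choose $c\in L\cap M$
with $P_c$ as large as possible, and use (F2) and (F3). If $\widetilde M$
were spherical, then (2) with $L=\widetilde M$ would give
$\widetilde M=P=M\cup\{b\}$, contrary to (F4).
\end{proof}

\begin{prop}\label{lower}
For every $c\in M$, the set $S_c$ contains $Z$ and all $C_3$-neighbours
of~$M$. Given a focus or half focus, it also contains $P_c$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{glue} three times. Let $L$ be a maximal spherical set
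meeting $M$. If $P$ is spherical and $P\perp L\setminus P$, then
$P\subseteq L$ by maximality, and $W_L$ acts on $V_P$ through $W_P$.

First take $\Delta_c=\Phi_Z$ for all $c$. Since $L\subseteq E$, the remark
applies with $P=Z$, and the hypothesis of Lemma~\ref{glue} holds.

Next let $b$ be a $C_3$-neighbour. Take $\Delta_c=\{\pm b\}$ if $m_{bc}=2$.
If $m_{bc}=4$, take $\Delta_c=\{\pm(b+\sqrt2c+\sqrt2a)\}$, with $a$ the
unique vertex given by Definition~\ref{c3}. When $b\perp L\setminus\{b\}$,
the remark with $P=\{b\}$ verifies the hypothesis. Otherwise use the chain
$(b,c,a)$ of Lemma~\ref{shape}(1), for which $L\cap M=\{a,c\}$. In its
coordinates $\Delta_a=\{\pm\eps_1\}$ and $\Delta_c=\{\pm\eps_3\}$. Each of
$a$ and $c$ is thus assigned the coordinate axis orthogonal to it, and
signed permutations respect this rule.

Finally, given a focus or half focus, take $\Delta_c=\{\pm c^*\}$, computed
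in the chain $P_c$. By Lemma~\ref{shape}(2), $L\cap M$ lies in a single
chain on which $W_L$ acts by signed permutations. These commute with
$\gamma\mapsto\pm\gamma^*$, so the hypothesis holds again. It remains to
note that $P_c=\{c\}\cup\supp c^*$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

The first assertion is Lemma~\ref{basic}(1). Let $x$ be \emph{any} vertex of
$M$ for which $F_x$ is visible, say $F_x=W_J$. Then
$Z\subseteq J\subseteq E$, by Proposition~\ref{lower}.

In Case A we have $M\subseteq Z\subseteq J$, so $F_c=W_J$ for all $c\in M$.
Any $e\in E\setminus J$ lies outside $\widetilde M$, so it is orthogonal to
$M$, and hence to $J$ by \eqref{commute}. Thus $J$ is a union of components
of $E$, and $J=Z$.

In the other cases $\widetilde M$ is not spherical, by hypothesis or by
Lemma~\ref{shape}. There is then a vertex $e\notin J$ which is adjacent to
$J$ and has $m_{ce}<\infty$ for some $c\in J\cap M$. Indeed, if
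$M\nsubseteq J$, take an odd edge leaving $J\cap M$; if $M\subseteq J$, take
an edge of $\widetilde M$ leaving $J$. By Lemma~\ref{basic}, $J\cup\{e\}$ is
spherical. So Proposition~\ref{local} applies to $x$ and $e$, and
alternative (0) does not occur. Let $U$ be the union of the components of
$J$ that meet $M$. There are two possibilities.
\begin{itemize}
\item[($\alpha$)] $U=\{x\}$, and Proposition~\ref{single} applies.
\item[($\beta$)] $U=\{x,y\}$ has two elements, and
Proposition~\ref{double} applies. Then $J=Z\cup U$. Also (F4) holds because
$\widetilde M$ is not spherical, so $x$ and $y$ form a focus or a half focus.
\end{itemize}

In Case B we must have ($\alpha$). Propositions \ref{single} and
\ref{lower} give $J\setminus\{x\}=J'$. Since $x\perp J'$, the vertex $x$ is
adjacent to no $C_3$-neighbour. Conversely, if $c\in M$ is adjacent to no
$C_3$-neighbour, then $c\perp J'$, and $F_c=W_{J'\cup\{c\}}$ by
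Proposition~\ref{single}.

In Cases C and D, Proposition~\ref{lower} gives $P_x\subseteq J$. As $P_x$
is connected or contained in $M$, we have
$\{a,b,x\}\subseteq P_x\subseteq U$. So ($\beta$) holds, with $U=\{a,b\}$,
$x\in\{a,b\}$ and $J=Z\cup\{a,b\}$. Thus $F_c$ is not visible for
$c\in M\setminus\{a,b\}$, while $F_c=W_J$ for $c\in M\cap\{a,b\}$ by
Lemma~\ref{basic}(2).\qed

\subsection*{Proof of Theorem~\ref{rigid}}

For each $M$ we have $E=\widetilde M=\Pi$ and $Z=\emptyset$. By
Lemma~\ref{shape} with $L=\Pi$, a $C_3$-neighbour, focus or half focus would
yield a spherical component of $\Pi$. So none exists, and Case B of
Theorem~\ref{main} gives a).

Let $S$ be a Coxeter generating set of $W$. By a) and
Proposition~\ref{crit}, every element of $R$ is conjugate to an element of
$S$. For $(W,R)$ as in the theorem, the main result of \cite{CM} states that
any such $S$ is conjugate to $R$. This is b), and c) follows on taking $S$
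to be the image of $R$ under an automorphism.\qed

\end{document}
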